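# Hereditarily proper Moufang sets of finite Morley rank are projective lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every infinite hereditarily proper Moufang set of finite Morley rank is the projective line over an algebraically closed field. This removes the hypotheses on the Hua subgroups, and the exceptional case, from two theorems of Wiscons. We also drop hereditary properness: the same conclusion holds for every infinite proper Moufang set of finite Morley rank, unless its root groups are non-nilpotent and contain exactly one involution.

## 1. Introduction

A *Moufang set* $\mathbb M$ is a set $X$, with $|X|\ge3$, together with *root groups* $U_x\le \mathrm{Sym}(X)$ for $x\in X$. Each $U_x$ fixes $x$ and is regular on $X\setminus\{x\}$, and the $U_x$ form a conjugacy class in the *little projective group* $G=\langle U_x:x\in X\rangle$. We write $U$ for a root group and $H$ for a two-point stabilizer in $G$, the *Hua subgroup*. The Moufang set is *proper* if $H\neq1$.

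We say that $\mathbb M$ has *finite Morley rank* if $G$, its action on $X$ and the root groups are interpretable in a structure of finite Morley rank. Its *type* is that of $G$. It is *hereditarily proper* if it is proper and every infinite definable root subgroup (see §2) induces a proper Moufang set. It is *projective* if it is isomorphic to the Moufang set of $\mathrm{PSL}_2(F)$ on $\mathbb P^1(F)$ for an algebraically closed field $F$.

It is conjectured that every infinite proper Moufang set of finite Morley rank is projective; see [BN, Question B.17] and [W14].

### Previous results

For abelian root groups, De Medts and Tent [DT] proved the conjecture in characteristic $0$. Wiscons [W10, W11] treated positive characteristic. In odd characteristic he needed $H$ to be an *$L$-group*, meaning that its infinite definable simple sections of odd type are algebraic. Outside model theory, Grüninger [Gr] has classified special Moufang sets with abelian root groups under a finite-dimensionality hypothesis.

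For arbitrary root groups, the best results I know are Theorems A and B of Wiscons [W14]. For $\mathbb M$ infinite, hereditarily proper and of odd type, they say:

* If $H$ is nilpotent, then $\mathbb M$ is projective.
* If $H$ is an $L$-group, then $\mathbb M$ is projective, unless $U$ is simple of degenerate type and $H$ has Prüfer $2$-rank at least $2$.

Tent's recent survey [Te] describes the wider, open problem of $BN$-pairs of Tits rank $1$.

### New results

**Theorem 1.** *Every infinite hereditarily proper Moufang set of finite Morley rank is projective.*

There is no hypothesis on $H$, on $U$ or on the type. Theorem 1 follows from a result that assumes no form of properness.

**Theorem 2.** *Let $\mathbb M$ be an infinite Moufang set of finite Morley rank. Then one of the following holds.*

* *(a) $\mathbb M$ is projective.*
* *(b) $H=1$, and $G$ has an abelian regular normal subgroup.*
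* *(c) $G$ has odd type, $U$ has exactly one involution, and $Z(U)$ contains no nontrivial $2$-torus. In particular, $U$ is not nilpotent.*

**Corollary 3.**

1. *An infinite proper Moufang set of finite Morley rank with nilpotent root groups is projective.*
2. *An infinite special Moufang set of finite Morley rank is projective.*
3. *Let $\Gamma$ be an infinite simple group of finite Morley rank with a split $BN$-pair $(B,N,U)$ of Tits rank $1$, where $U$ is definable. If $U$ is nilpotent, or does not have exactly one involution, then $\Gamma\cong\mathrm{PSL}_2(F)$ with $F$ algebraically closed, and $B$ is a Borel subgroup.*

Here "split" means that $U\trianglelefteq B$ acts regularly on the cosets of $B$ other than $B$. Part 3 removes the $K^*$ and odd type hypotheses from the corollary in [W14].

The full conjecture is not proved here, because I do not exclude proper Moufang sets in case (c). The nonproper part of case (c) is the open splitting problem for sharply $2$-transitive groups of finite Morley rank [ABW, Te].

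The new work is in §3 and §4. The even type case, in §5, is a short deduction from [ABC].

## 2. Quoted results

Maps act on the right, and $A^*$ is the set of nonidentity elements of a group $A$. "Definable" includes "interpretable", and $d(\cdot)$ denotes the definable hull. A *$2$-torus* is a divisible abelian $2$-group.

### Groups of finite Morley rank

The following facts can be found in [BN] and [ABC, Chapter I], except where another source is given.

**(R1)** The group $d(g)$ is the direct product of a divisible abelian group and a finite cyclic group. Hence $g=sr^2$ with $r,s\in d(g)$ and $s$ a $2$-element. A group without involutions has unique square roots, and its definable quotients have no involutions.

**(R2)** Sylow $2$-subgroups are conjugate, and so are maximal $2$-tori. A $2$-torus $S$ is countable, $N(S)$ is definable, and $N(S)/C(S)$ is finite. In a connected nilpotent group, $2$-tori are central. In a definable section of a group of odd type, a Sylow $2$-subgroup is a finite extension of a $2$-torus. A connected group containing an involution has infinite Sylow $2$-subgroups [BBC, Theorem 1].

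**(R3)** A definable involutory automorphism of a connected group with finitely many fixed points is inversion. In an infinite connected group, every element has infinite centralizer [BBC]. If a four-group $E$ acts definably on a group $A$ without involutions, then $A=\langle C_A(e):e\in E^*\rangle$ [BBC, Proposition 9.1].

**(R4)** An infinite field of finite Morley rank is algebraically closed and has no proper infinite definable subring.

**(R5)** (Zilber's field theorem.) Let a connected group $D$ act definably and faithfully on an infinite abelian group $A$ with no proper infinite definable $D$-invariant subgroup. Let $T\le Z(D)$ be infinite and definable. Then the subring of $\mathrm{End}(A)$ generated by $T$ is a definable field $K$, the dimension $\dim_KA$ is finite, and $D$ acts $K$-linearly.

### Moufang sets

We use the notation of [DW] and [W14, §2]. Thus $X=U\cup\{\infty\}$ with $U$ written additively, and $U_\infty=\{\alpha_a:a\in U\}$, where $x\alpha_a=x+a$. We put $H=G_{0,\infty}$, which acts faithfully on $U$ by automorphisms. For $a\in U^*$, let $\mu_a$ be the unique element of $U_0\alpha_aU_0$ swapping $0$ and $\infty$. The products $\mu_a\mu_b$ generate $H$. The Moufang set is *special* if $(-x)\mu_a=-(x\mu_a)$ for all $a,x\in U^*$.

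For $V\le U$, put $\hat V=V\cup\{\infty\}$. We call $V$ a *root subgroup* if $\hat V$ is invariant under some $\mu_v$ with $v\in V^*$. It then induces a Moufang set on $\hat V$, whose little projective group is the image of $G(V)=\langle\alpha_v,\mu_v:v\in V^*\rangle$. We put $H(V)=\langle\mu_v\mu_w:v,w\in V^*\rangle$. We call $V$ *projective* if the induced Moufang set is. The root subgroup relation is transitive.

Suppose a permutation $\phi$ of $X$ fixes $0$ and $\infty$ and normalizes $U_0$ and $U_\infty$. Then $\phi$ is an automorphism of $U$, and $\mu_a^\phi=\mu_{a\phi}$. So $C_U(\phi)$, if nonzero, is a root subgroup. This applies in particular to $\phi\in H$.

From now on, $\mathbb M$ is infinite and of finite Morley rank.

**(M1)** [W14, Facts 1.1, 2.4, 2.7] The groups $G$, $G_\infty$, $H$ and $U$ are connected, and $G$ has odd or even type. An infinite definable root subgroup $V$ induces a Moufang set of finite Morley rank, and $G(V)$ is definable and connected. By (R2), odd type passes to the induced Moufang set.

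**(M2)** [W14, Proposition 3.4] Let $\mathbb M$ be proper and let $V$ be a definable projective root subgroup. Then $V=F^+$ for a definable algebraically closed field $F$. Moreover $G(V)\cong\mathrm{SL}_2(F)$ or $\mathrm{PSL}_2(F)$, and $H(V)\cong F^\times$ is definable. The setwise stabilizer of $\hat V$ is a central product
$$N_G(\hat V)=G(V)*C_H(V),\qquad G(V)\cap C_H(V)=Z(G(V)).$$
In particular, $N_H(V)$ acts on $V$ by scalars, and an element of $N_G(\hat V)$ swapping $0$ and $\infty$ acts as $x\mapsto\lambda/x$.

**(M3)** [W14, Corollaries 4.5–4.7] In odd type, $\mathbb M$ is hereditarily proper if and only if $U$ has no involutions. In that case $H$ contains an involution, and $U$ has a definable projective root subgroup.

**(M4)** [W14, Theorem 5.1] Let $\mathbb M$ be proper and of odd type, and suppose that every infinite definable root subgroup $V<U$ is projective. If $U$ is nonabelian, then $U$ is simple and $H$ has Prüfer $2$-rank $2$.

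**(M5)** If $\mathbb M$ is proper and $U$ is abelian, then $\mathbb M$ is special [Se]. If $\mathbb M$ is special and $U$ is not an elementary abelian $2$-group, then $U$ has no proper nonzero $H$-invariant subgroup [SW, Theorem 1.2].

Finally, since $G$ is $2$-transitive, every nontrivial normal subgroup $M$ is transitive. Then $MU_\infty$ contains every root group, so $G=MU_\infty$. This gives:

**(M6)** If $G$ has a regular normal subgroup, then $H=1$.

## 3. Odd type: root groups without involutions

**Theorem 3.1.** *If $\mathbb M$ has odd type and $U$ has no involutions, then $\mathbb M$ is projective.*

Suppose not. Replace $U$ by a nonprojective infinite definable root subgroup of least rank. By (M1) and (M3), we may then assume throughout this section:

> $\mathbb M$ is proper, of odd type and not projective; $U$ has no involutions; and every infinite definable root subgroup $V<U$ is projective.

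### 3.1. The root group is abelian

**Proposition 3.2.** *$U$ is abelian.*

*Proof.* Suppose not, and write $U$ multiplicatively in this proof. By (M4), $U$ is simple and $H$ contains a subgroup $S\cong\mathbb Z(2^\infty)^2$. Let $E=\{1,i_1,i_2,i_3\}$ be the four-group in $S$, and put
$$V_n=C_U(i_n),\qquad P_n=\{x\in U:x^{i_n}=x^{-1}\},\qquad f_n=\operatorname{rk}V_n .$$
By (R3), each $V_n$ is infinite and $U=\langle V_1,V_2,V_3\rangle$. So $V_n$ is projective, and $S$ acts on it by scalars from a field $F_n$.

If $C_U(E)\ne1$, then $E$ fixes a nonzero vector of each $V_n$. It therefore centralizes each $V_n$, and hence $U$, which is absurd. So $C_U(E)=1$, and $i_m$ inverts $V_n$ whenever $m\neq n$.

*Step 1. Let $m\ne n$. If some $x\in V_n^*$ commutes with some $y\in V_m^*$, then $[V_n,V_m]=1$.*

Put $S_n=C_S(V_n)$. It is infinite, because $S/S_n$ embeds in $F_n^\times$. Its only involution is $i_n$, so $S_n\cap S_m=1$. Thus $S_n$ induces infinitely many scalars on $V_m$.

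The subgroup $A=C_{V_m}(x)$ is nontrivial, definable and $S_n$-invariant. The ring $\{\lambda\in F_m:\lambda A\subseteq A\}$ is therefore infinite and definable, so it equals $F_m$ by (R4). Hence $x$ centralizes $V_m$. Exchanging the roles of $m$ and $n$ shows that every element of $V_m$ centralizes $V_n$.

*Step 2. Let $\{l,m,n\}=\{1,2,3\}$. Then $P_l$ has Morley degree $1$, and*
$$P_l=\{yzy:y\in V_m,\ z\in V_n\}.$$

The map $x\mapsto x^{-1}x^{i_l}$ sends $U$ onto $P_l$, since $p\in P_l$ is the image of $p^{-1/2}$. Its fibres are the right cosets of $V_l$. As $U$ is connected, $P_l$ has degree $1$.

Each element $yzy$ lies in $P_l$. Conversely, let $x\in P_l$. The equation
$$tx^{-1}t=x^{i_m}$$
is equivalent to $(tx^{-1})^2=x^{i_m}x^{-1}$, so it has a unique solution $t\in U$. (This is the midpoint of $x$ and $x^{i_m}$, as in [Po2].) Applying $i_m$ and rearranging shows that $t^{i_m}$ is also a solution. Hence $t\in V_m$.

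Put $y=t^{1/2}\in V_m$ and $z=y^{-1}xy^{-1}$. Both $z^{i_m}$ and $z^{i_l}$ equal $yx^{-1}y=z^{-1}$. So $z\in V_n$ and $x=yzy$.

*Step 3. For $m\neq n$, no element of $V_m^*$ commutes with an element of $V_n^*$.*

Otherwise Steps 1 and 2 show that $P_l=V_mV_n$ is an abelian subgroup. It is normalized by $V_l$, so it is normal in $U=\langle V_1,V_2,V_3\rangle$. This contradicts simplicity.

*Step 4. The contradiction.*

Number the involutions so that $f_1\ge f_2,f_3$. For $m=2,3$, consider the map
$$\theta_m:V_m^*\times V_1\to P_1,\qquad (y,x)\mapsto y^x .$$
Suppose $y^x=y'$ with $y,y'\in V_m^*$ and $x\in V_1$. Applying $i_m$ gives $y^{x^{-1}}=y'$. So $x^2$ commutes with $y$, and $x=1$ by Step 3. It follows that $\theta_m$ is injective.

The image of $\theta_m$ therefore has rank $f_1+f_m\ge f_2+f_3$. By Step 2, $P_1$ has rank at most $f_2+f_3$ and degree $1$. So the images of $\theta_2$ and $\theta_3$ meet, and
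$$y^x=z\qquad\text{for some }x\in V_1,\ y\in V_2^*,\ z\in V_3^*.$$
Applying $i_2$ gives $y^{x^{-1}}=z^{-1}=(y^{-1})^x$. Thus $x^2$ inverts $y$, and $x^4$ commutes with $y$. By Step 3, $x=1$. Then $y=z\in C_U(E)=1$, a contradiction. ∎

We return to additive notation. By (M5), $\mathbb M$ is special and $H$ is irreducible on $U$. Let $\varepsilon$ be the permutation $x\mapsto-x$ of $X$, fixing $\infty$. It commutes with $H$ and with the $\mu_a$, hence with every element of $G$ preserving $\{0,\infty\}$. It normalizes $U_\infty$, and therefore also $U_0$.

### 3.2. Involutions

**Lemma 3.3.** *$\varepsilon$ lies in $H$ and is its only involution.*

*Proof.* By (M3), $H$ has an involution. Suppose that $i\in H$ is an involution different from $\varepsilon$. Then $U=V\oplus W$, where $V=C_U(i)$ and $W=C_U(i\varepsilon)$. Both summands are nonzero and connected, so both are projective root subgroups.

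Fix $a\in V^*$. Let $\gamma\in U_0$ send $a$ to $\infty$, and put $\nu=\alpha_a\gamma\alpha_a$. By uniqueness $\gamma$ commutes with $i$, and hence so does $\nu$. On the projective line $\hat V$ we have $x\gamma=ax/(a-x)$, so $x\nu=-a^2/x$. Thus $\nu$ swaps $0$ and $\infty$, and $a\nu=-a$.

Since $\nu$ commutes with $i\varepsilon$, it preserves $\hat W$. It acts there as $x\mapsto\lambda/x$ over an algebraically closed field. So $b\nu=-b$ for some $b\in W^*$.

By the definition of $\nu$, both $c=2a$ and $c=a+b$ are nonzero solutions of $c\gamma=-c$. Write $\gamma=\nu^{-1}\alpha_u\nu$ with $u\in U$. Since $\nu$ commutes with $\varepsilon$, this equation becomes
$$c\nu^{-1}+u=-(c\nu^{-1}).$$
It has at most one solution, because $U$ has no involutions. Hence $a=b$, contradicting $V\cap W=0$. ∎

Let $W$ be any definable projective root subgroup. By Lemma 3.3, $C_H(W)$ has no involutions. So (M2) gives $N_G(\hat W)=G(W)\times C_H(W)$, where $G(W)$ is a group $\mathrm{PSL}_2$ in characteristic different from $2$. An involution of $G(W)$ fixes two points of $\hat W$. It is therefore conjugate to $\varepsilon$, and has no further fixed points in $X$. We have shown:

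**(3.1)** *An involution of $G$ preserving $\hat W$ centralizes $C_H(W)$. It has exactly two fixed points in $X$, and both lie in $\hat W$.*

**Lemma 3.4.** *For $h\in H$, the group $C_U(h)$ is zero or infinite.*

*Proof.* Suppose that $C_U(h)$ is finite and nonzero. By irreducibility, $U$ has prime exponent $p$. The endomorphism $h-1$ has finite kernel, so it is surjective by connectedness. Hence the groups $A_n=\ker(h-1)^n$ form a strictly increasing chain of finite $d(h)$-invariant subgroups.

The group $d(h)^\circ$ centralizes every $A_n$. Put $m=[d(h):d(h)^\circ]$. Then $A_n$ is annihilated by both $h^m-1$ and $(h-1)^n$. In $\mathbb F_p[t]$, the greatest common divisor of $t^m-1$ and $(t-1)^n$ divides $(t-1)^m$. So $A_n\le A_m$ for every $n$, a contradiction. ∎

Let $I$ be the set of involutions of $G$ that swap $0$ and $\infty$.

**Lemma 3.5.** *If $\nu,\nu'\in I$ and $\nu\nu'$ fixes a point of $U^*$, then $\nu=\nu'$.*

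*Proof.* Suppose $h=\nu\nu'\neq1$. By Lemma 3.4, $W=C_U(h)$ is infinite, hence projective. Since $\nu$ inverts $h$, it preserves $\hat W$. By (3.1), it also centralizes $h$. So $h$ is an involution in $C_H(W)$, which is impossible. ∎

### 3.3. A central $2$-torus

By (M3), we can fix a definable projective root subgroup $V=F^+$. Note that $V\ne U$. Fix $e\in V^*$ and put $\mu=\mu_e$. Since $G(V)\cong\mathrm{PSL}_2(F)$, the element $\mu$ lies in $I$ and inverts $H(V)$. Its fixed points are $\pm c$ for some $c\in V^*$.

Let $S\cong\mathbb Z(2^\infty)$ be the group of $2$-elements of $H(V)$, and put
$$Q=\{g\in H:g^\mu=g^{-1}\}.$$
Then $I=\mu Q$ and $\varepsilon\in S\subseteq Q$. Also $\varepsilon Q=Q$, and $d(g)\subseteq Q$ for every $g\in Q$.

**Lemma 3.6.**

1. *If $g,g'\in Q$ and $g^2=g'^2$, then $g'\in\{g,\varepsilon g\}$.*
2. *$S$ is the set of all $2$-elements of $Q$.*
3. *$I=\mu^H$. In particular, $I$ and $Q$ have Morley degree $1$.*
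4. *$H$ is transitive on $U^*$.*

*Proof.* (1) We have $\mu^g=\mu g^2=\mu^{g'}$. So $g'g^{-1}$ centralizes $\mu$ and sends $c$ to $\pm c$. Replacing $g'$ by $\varepsilon g'$ if necessary, we may assume that it fixes $c$. Now $g'g^{-1}=(g'\mu)(\mu g^{-1})$ is a product of two elements of $I$. By Lemma 3.5, $g'=g$.

(2) Let $g\in Q$ be a $2$-element. By induction on its order, $g^2\in S$. So $g^2=s^2$ for some $s\in S$, and (1) gives $g\in S$.

(3) Let $g\in Q$, and write $g=sr^2$ as in (R1). By (2), $s=t^2$ for some $t\in S$. Then $\mu^{tr}=(\mu s)^r=\mu r^2s=\mu g$. So $I$ is a single orbit of the connected group $H$.

(4) Let $a\in U^*$, and let $\nu$ be the unique involution of $G_{a,-a}$. Since $\varepsilon$ normalizes this group, it commutes with $\nu$. So $\nu$ preserves $\{0,\infty\}$, the fixed set of $\varepsilon$. As $\nu$ fixes only $\pm a$, it lies in $I$. By (3), $\{\pm a\}=\{\pm c\}h$ for some $h\in H$. Since $\varepsilon\in H$, the claim follows. ∎

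The next proof is a Morley degree argument in the spirit of [BBC]. The plan of centralizing a $2$-torus and then linearizing is also used, for near-fields, in [ABW].

**Proposition 3.7.** *$S\le Z(H)$.*

*Proof.* Let $S[2^n]$ be the subgroup of $S$ of order $2^n$. By the descending chain condition, $C_H(S)=C_H(S[2^n])$ for some $n\geq1$. Define
$$Q_1=Q\setminus C_H(S),\qquad R=\{g^{2^n}:g\in Q_1\}\subseteq Q.$$
We first show that $Q_1$ is not generic in $Q$.

If $g\in Q_1$, the abelian group $d(g)$ does not contain $S[2^n]$. By Lemma 3.6(2), it has no element of order $2^n$. So its subgroup of $2^n$-th powers has no involution. Hence, for $r\in R$, the group $d(r)$ has no involution, and $d(r)=d(r^2)$ by (R1).

If both $r$ and $\varepsilon r$ were in $R$, then $d(r)=d(r^2)=d(\varepsilon r)$ would contain $\varepsilon$. So $R$ and $\varepsilon R$ are disjoint definable subsets of $Q$. By Lemma 3.6(1), the map $g\mapsto g^{2^n}$ has finite fibres on $Q$, so both have the same rank as $Q_1$. Since $Q$ has degree $1$, the set $Q_1$ is not generic.

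Consequently the definable set $I_S=\mu(Q\setminus Q_1)$ is generic in $I$, and all its elements invert $S$. Let $h\in H$. As $I$ has degree $1$, there is some $\nu\in I_S\cap I_S^h$. This $\nu$ inverts both $S$ and $S^h$.

By Lemma 3.6(2) and (3), the $2$-elements of $H$ inverted by $\nu$ form a single group isomorphic to $\mathbb Z(2^\infty)$. Hence $S^h=S$. So $S$ is normal in the connected group $H$, and it is central by (R2). ∎

### 3.4. End of the proof of Theorem 3.1

Put $T=d(S)\le H(V)\cap Z(H)$. By (R5), $T$ generates a definable algebraically closed field $K\subseteq\mathrm{End}(U)$. The space $U$ is finite-dimensional over $K$, and $H$ acts linearly.

The subgroup $V$ is $T$-invariant, so it is a $K$-subspace. Restriction to $V$ embeds $K$ definably in $F$, and this embedding is onto by (R4). Thus $V=Kc$. By (M2),
$$(\lambda x)\nu=\lambda^{-1}(x\nu)\tag{3.2}$$
for all $\lambda\in K^\times$, all $x\in V^*$, and $\nu=\mu$.

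Since $H$ is linear, (3.2) holds for $x\in V^*$ and every $\nu\in\mu H=H\mu$. By Lemma 3.6(4), any $x\in U^*$ has the form $vh$ with $v\in V^*$ and $h\in H$. Applying (3.2) to $v$ and $h\nu$ shows that (3.2) holds for all $x\in U^*$.

Regard the scalars as permutations of $X$ fixing $\infty$. We have shown that $\mu$ inverts them. They normalize $U_\infty$, and hence also $U_0=U_\infty^\mu$.

Let $g\in Q$, let $\lambda\in K^\times$ be an eigenvalue of $g$, and put $\phi=g\lambda^{-1}$. The eigenspace $W=C_U(\phi)$ is an infinite definable root subgroup. Since $\mu$ inverts $\phi$, it preserves $\hat W$. Either $W=U$, or $W$ is projective and (3.1) applies to $\mu$. In both cases $c\in W$. Therefore every element of $Q$ preserves $Kc=V$.

Finally, every $\mu_a$ is $H$-conjugate to $\mu$ by Lemma 3.6(4), so $\mu\mu_a\in Q$. The elements $\mu_a\mu_b=(\mu\mu_a)^{-1}(\mu\mu_b)$ generate $H$, so $H=\langle Q\rangle$. Thus $V$ is $H$-invariant, contradicting irreducibility. This proves Theorem 3.1. ∎

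## 4. Odd type: root groups with involutions

We first need a coset version of the generosity argument for tori in [Ch].

**Lemma 4.1.** *Let $B$ be a connected group of finite Morley rank, and let $A$ be a definable connected normal subgroup containing a nontrivial $2$-torus. Then $C_A(b)$ is infinite for every $b\in B$.*

*Proof.* We may work in a sufficiently saturated and homogeneous elementary extension. Suppose $C_A(b)$ is finite. Then $b^A$ is generic in the coset $bA$, which has degree $1$.

Let $S$ be a maximal $2$-torus of $A$. The Frattini argument gives $B=AN_B(S)$, so $B=AC_B(S)$ by (R2) and connectedness. Choose $c\in bA\cap C_B(S)$, and put $C=C_A^\circ(S)$. Add $b$, $c$ and the elements of $S$ to the parameters, and let $g$ be generic in $cC$.

We claim that $S\le d(g)$. For $s\in S$, the element $gs$ is also generic in $cC$, so it has the same type as $g$. Hence
$$m:=[d(g):d(g)^\circ]=[d(gs):d(gs)^\circ].$$
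Since $g^{2^n}=(gs)^{2^n}$ for large $n$, we also have $d(g)^\circ=d(gs)^\circ$. This group contains $g^m$ and $g^ms^m$, so it contains $s^m$. As $S$ is divisible, the claim follows.

Now let $u\in A$ be generic over $g$. Then $S^u$ is the unique maximal $2$-torus of the abelian group $d(g^u)\cap A$. So the coset $N_A(S)u$ is definable over $g^u$. Additivity of rank gives
$$\operatorname{rk}(g^u)\ \ge\ \operatorname{rk}(g/u)+\operatorname{rk}A-\operatorname{rk}N_A(S)\ =\ \operatorname{rk}A,$$
because $\operatorname{rk}(g/u)=\operatorname{rk}C=\operatorname{rk}N_A(S)$. Thus $g^u$ is generic in $bA$, and so it is $A$-conjugate to $b$. But it centralizes the infinite group $S^u$, a contradiction. ∎

For the rest of this section, $\mathbb M$ has odd type and $U$ contains an involution. By (R2), $U$ contains a nontrivial $2$-torus. Let $J$ be the set of involutions that lie in root groups. An element of $J$ has exactly one fixed point $x$, and it lies in $U_x$.

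**Proposition 4.2.** *$U$ has exactly one involution.*

*Proof. Step 1. Every $2$-subgroup of $G$ fixes a point.*

Let $\Sigma$ be a Sylow $2$-subgroup containing a nontrivial $2$-torus $S\le U_\infty$. The abelian group $\Sigma^\circ$ contains $S$, so its fixed set is exactly $\{\infty\}$. Hence $\Sigma$ fixes $\infty$. The claim follows from Sylow conjugacy.

*Step 2. If $i\in U_x$ and $j\in U_y$ are involutions with $x\ne y$, then $i^w=j$ for some $w\in J$. Such a $w$ swaps $x$ and $y$.*

The group $D=d(ij)$ is inverted by $i$ and by $j$. Write $ij=sr^2$ as in (R1). By Step 1, the $2$-groups $\langle s,i\rangle$ and $\langle s,j\rangle$ fix $x$ and $y$ respectively.

Now $(is)^r=isr^2=j$, so $is\in J$. Since $is$ fixes $x$, it lies in $U_x$. Hence $s\in U_x\cap G_y=1$, and $ij=r^2$. The squares in $D$ form a definable subgroup containing $ij$, so $r=q^2$ for some $q\in D$. Then $w=ir=i^q$ lies in $J$, and $i^w=ir^2=j$.

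*Step 3. At most one element of $J$ swaps $0$ and $\infty$.*

Suppose that $w\ne w'$ are two such elements, and put $h=ww'\in H^*$. By Lemma 4.1, applied to $U_\infty\trianglelefteq G_\infty$, the root subgroup $V=C_U(h)$ is infinite. Since $w$ inverts $h$, it preserves $\hat V$. We claim that $w$ fixes a point of $\hat V$.

If $V$ has no involutions, it is projective by Theorem 3.1, and the claim follows from (M2). If $V$ has an involution $v$, take a Sylow $2$-subgroup of $N_G(\hat V)$ containing $\alpha_v$. By Step 1 it fixes $\infty$. The claim then follows from Sylow conjugacy in $N_G(\hat V)$.

So $w$ and $h$ fix a common point $z$. Then $w'$ fixes $z$ too, so $w,w'\in U_z$. Hence $h\in U_z^*$ has only one fixed point, a contradiction.

To conclude, fix an involution $i\in U_\infty$. By Steps 2 and 3, every involution of $U_0$ equals $i^w$ for one and the same $w$. ∎

For sharply $2$-transitive groups with nilpotent point stabilizers, the next result is [BN, Theorem 11.73]. Here we do not assume $H=1$.

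**Proposition 4.3.** *If $Z(U)$ contains a nontrivial $2$-torus, then $G$ has an abelian regular normal subgroup, and $H=1$.*

*Proof.* Write $i_x$ for the involution of $U_x$, and put $i=i_\infty$. By Proposition 4.2, the $2$-elements of $Z(U_\infty)$ form a group $S\cong\mathbb Z(2^\infty)$. It is normal in the connected group $G_\infty$, hence central. So $T=d(S)\le U_\infty\cap Z(G_\infty)$.

*Step 1. We find a $T$-invariant abelian section of $G$.* This is a standard construction for sharply $2$-transitive groups; compare [BN, §11.4].

The group $V=C_U(H)$ is an infinite definable root subgroup. The group $L=G(V)$ contains $T$ and centralizes $H$. So $Z=L\cap H$ is central in $L$, and $\bar L=L/Z$ is sharply $2$-transitive on $\hat V$. The stabilizer $\bar L_\infty\cong V$ acts regularly by conjugation on the set
$$\Delta=\{\bar i\,\bar i_y:y\in V\}.$$

Put $A=C^\circ_{\bar L}(\bar i\,\bar i_0)$. It is infinite by (R3), and $\bar i$ normalizes it. An element of $C_A(\bar i)$ centralizes both $\bar i$ and $\bar i_0$, so it fixes $\infty$ and $0$, and is trivial. Hence $A$ is abelian, is inverted by $\bar i$, and has no involutions.

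For $a\in A^*$, the element $\bar ia$ is the conjugate of $\bar i$ by $a^{1/2}$. So $A^*\subseteq\Delta$. Thus $C_{\bar L}^\circ(a)$ is a conjugate of $A$ containing $A$, and so it equals $A$. It follows that $N_{\bar L_\infty}(A)$ acts regularly on $A^*$, and is therefore connected.

This normalizer contains $\bar i$, so it contains a nontrivial $2$-torus by (R2). That torus commutes with $\bar S$, and $\bar L_\infty$ has only one involution, so it equals $\bar S$. Hence $T$ normalizes $A$ and acts freely on $A^*$.

*Step 2. There is a $T$-invariant abelian subgroup $\tilde A\le G$ that does not centralize $i$.*

Let $A_1$ be a minimal infinite definable $T$-invariant subgroup of $A$. By (R5), $A_1=K^+$ for a definable field $K$ that is generated as a ring by $T\le K^\times$. Let $\tilde A$ be the preimage of $A_1$ in $L$. It does not centralize $i$, because $\bar i$ inverts $A_1$.

Commutation in $\tilde A$ gives a definable biadditive map $\beta:K\times K\to Z$. It satisfies $\beta(tx,ty)=\beta(x,y)$ for $t\in T$. The set
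$$\Lambda=\{(\lambda,\lambda')\in K\times K:\ \beta(\lambda x,y)=\beta(x,\lambda'y)\text{ for all }x,y\}$$
is a definable subring containing every pair $(t,t^{-1})$. So it projects onto both factors.

Suppose that $\beta$ is nontrivial. Then $\Lambda$ contains no pair $(\lambda,0)$ or $(0,\lambda)$ with $\lambda\ne0$. So $\Lambda$ is the graph of a definable automorphism of $K$ inverting $T$. This automorphism has order $2$, and its fixed field contradicts (R4). Hence $\tilde A$ is abelian.

*Step 3. The regular normal subgroup.*

Let $s\in S$ have order $4$, so that $s^2=i$. Choose $b\in\tilde A$ with $i^b\ne i$, and put $a=b\,b^{s^{-1}}$. Since $\tilde A$ is abelian,
$$(s^{-1})^a=s^{-1}\,(a^{s^{-1}})^{-1}a=s^{-1}\,(b^i)^{-1}b=s^{-1}\,i\,i^b=s\,i^b .$$
The group $U_\infty$ centralizes $s$ and is transitive on $J\setminus\{i\}$. Also $si=s^{-1}$. Hence $sJ\subseteq(s^{-1})^G$. Conjugating, and repeating the argument for $s^{-1}$, we obtain
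$$s^GJ\subseteq(s^{-1})^G,\qquad (s^{-1})^GJ\subseteq s^G .$$

Therefore the nontrivial normal subgroup $M=\langle jj':j,j'\in J\rangle$ satisfies $sM\subseteq s^G$. Let $m\in M\cap G_\infty$, and write $sm=s^g$. Then $s^g$ fixes $\infty$, while its only fixed point is $\infty g$. So $g\in G_\infty$, which gives $s^g=s$ and $m=1$.

Thus $M$ is regular, and $H=1$ by (M6). By Step 2 of Proposition 4.2, the subset $iJ\subseteq M$ already carries $\infty$ to every point. So $M=iJ$. This group is inverted by $i$, hence abelian. ∎

## 5. Even type

We use three further theorems.

* An infinite simple group of finite Morley rank and even type is algebraic over an algebraically closed field of characteristic $2$ [ABC, Main Theorem].
* A connected definable group of automorphisms of such a group consists of inner automorphisms [BN, Theorem 8.4].
* Let $F$ be a field of finite Morley rank and positive characteristic. An infinite simple definable subgroup of $\mathrm{GL}_n(F)$ is isomorphic to an algebraic group over $F$ [Po1, Théorème 1]. In particular, it contains an involution.

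**Proposition 5.1.** *If $\mathbb M$ has even type, then (a) or (b) of Theorem 2 holds.*

*Proof.* A nontrivial abelian normal subgroup of $G$ is regular, and then (b) holds by (M6). So assume there is none. The socle of $G$ is then a finite product of definable nonabelian simple groups. Let $M$ be one of them. Since $G$ is connected, $M$ is normal, hence transitive and infinite.

*Step 1. $G$ is a simple algebraic group in characteristic $2$.*

Suppose $C_G(M)\ne1$. Then $M$ and $C_G(M)$ are commuting transitive groups, so both are regular and $H=1$. Take $m\in M^*$, and take $c\in C_G(M)$ such that $mc$ fixes $\infty$. Then $mc\neq1$ commutes with $m$, so it also fixes $\infty m\ne\infty$. This contradicts $H=1$. So $C_G(M)=1$.

Suppose that $M$ has no involutions. Let $E\le G$ be an infinite definable connected elementary abelian $2$-group. Choose a minimal definable $E$-invariant subgroup $M_1\le M$ that $E$ does not centralize. Then $E/C_E(M_1)$ is infinite, so it contains a four-group. The centralizers in $M_1$ of its three involutions are proper and $E$-invariant, so $E$ centralizes them. By (R3) they generate $M_1$, a contradiction.

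So $M$ has even type by (R2). The first two theorems above show that $G=M$ is algebraic over a definable algebraically closed field $F$ of characteristic $2$.

*Step 2. $U_\infty$ contains an involution.*

Suppose not. Let $\mathbf U$ be the Zariski closure of $U_\infty$, and let $R$ be the largest solvable normal subgroup of $\mathbf U$. The group $U_\infty R/R$ is definable, connected and dense in the linear algebraic group $\mathbf U/R$. So it has no nontrivial abelian normal subgroup. If it were nontrivial, its socle would contain an infinite definable simple group. By Poizat's theorem it would then contain an involution, contrary to (R1).

Hence $\mathbf U$ is connected and solvable. The derived group of $U_\infty$ is unipotent, so it is a $2$-group, and thus trivial. Since $U_\infty$ is $2$-divisible, its elements are semisimple. So $\mathbf U$ is a nontrivial torus.

The connected group $G_\infty$ normalizes this torus, and therefore centralizes it. So $G_\infty$ lies in a Levi subgroup of a proper parabolic subgroup. This contradicts the maximality of $G_\infty$ in the $2$-transitive group $G$.

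*Step 3. Identification.*

Let $\Sigma$ be a maximal unipotent subgroup with $\Sigma\cap U_\infty\ne1$. The only fixed point of $\Sigma\cap G_\infty$ is $\infty$, so this subgroup is self-normalizing in the nilpotent group $\Sigma$. Hence $\Sigma\le G_\infty$. It follows that $\Sigma\cap U_\infty\trianglelefteq\Sigma$, so $Z(\Sigma)\cap U_\infty\neq1$.

Let $P$ be a proper parabolic subgroup containing the Borel subgroup $N_G(\Sigma)$. Its unipotent radical satisfies $Z(\Sigma)\le R_u(P)\le\Sigma$. So the fixed set of $R_u(P)$ is $\{\infty\}$, and $P\le G_\infty$.

In Lie rank at least $2$ these parabolics generate $G$, which is impossible. So $G\cong\mathrm{PSL}_2(F)$ and $G_\infty=N_G(\Sigma)$. As $G_\infty$ is transitive on $\Sigma^*$, we have $\Sigma\le U_\infty$, and regularity gives equality. Thus $\mathbb M$ is projective. ∎

## 6. Proofs of the main results

*Proof of Theorem 2.* By (M1), $G$ has even or odd type. In even type, apply Proposition 5.1. In odd type, Theorem 3.1 gives (a) if $U$ has no involutions. Otherwise $U$ has exactly one involution by Proposition 4.2. Then Proposition 4.3 gives (b), unless $Z(U)$ contains no nontrivial $2$-torus. In that last case $U$ has a noncentral $2$-torus by (R2), so it is not nilpotent, and (c) holds. ∎

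*Proof of Theorem 1.* Properness excludes case (b) of Theorem 2, and (M3) excludes case (c). ∎

*Proof of Corollary 3.* Part 1 is immediate from Theorem 2. Infinite special Moufang sets of finite Morley rank are hereditarily proper [W14, §3], so part 2 follows from Theorem 1.

In part 3, $B$ is maximal in the simple group $\Gamma$, so $B=N_\Gamma(U)$ is definable. The conjugates of $U$ form an infinite Moufang set of finite Morley rank on the cosets of $B$, with little projective group $\Gamma$. Simplicity excludes case (b), and the hypothesis on $U$ excludes case (c). ∎
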